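\documentclass{amsart}
\usepackage{amssymb,amscd}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{Rems}{Remarks}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\ot}{\otimes}
\newcommand{\Lot}{\otimes^{\mathbb L}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}

\title{The Fourier transform for $D$-algebras via induced modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

This note gives a short proof of the theorem of A.~Polishchuk and
M.~Rothstein on the Fourier transform for $D$-algebras (\cite{PR},
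Theorem 2.1 of the preprint, Theorem 6.5 of the published version).
Suppose that mutually inverse kernels $P$ and $Q$, each a sheaf up to a
shift, define an equivalence $\Phi$ from the derived category of
$\OO_Y$-modules to that of $\OO_X$-modules. Conjugation by $P$ turns a
special $D$-algebra $\A$ on $Y$ into a special $D$-algebra $\Phi\A$ on $X$.
The theorem says that $\Phi$ lifts to an equivalence between the derived
categories of modules over these two algebras. For Mukai's transform
\cite{M} it contains the duality of Laumon \cite{L} and Rothstein \cite{R},
as well as its analogue for twisted differential operators.

The proof in \cite{PR} rests on a derived convolution of bimodules over
$D$-algebras and on its associativity. One builds a bimodule from each of
$P$ and $Q$ and shows that the two are inverse to each other, by comparing
isomorphisms obtained separately for the left and the right actions.
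Polishchuk \cite[Theorem 2.5.1]{P} extended the result to kernel algebras
and unbounded complexes, again by developing a convolution of modules.
Another route is to pass to stable $\infty$-categories, lift the algebras to
that setting, and identify their modules by the Barr--Beck--Lurie theorem
\cite[\S4.7.3]{Lu}.

We use neither of these theories. If $M$ is an $\A$-module, the usual
formula for $\Phi M$ already carries an action of $\Phi\A$. Our main
observation is that for an induced module $M=\A\ot E$ the ordinary
projection formula gives $\Phi(\A\ot E)\simeq\Phi\A\ot\Phi E$. Hence for
every $M$
\begin{align*}
\Hom_{\A}(\A\ot E,M)=\Hom_{\OO_Y}(E,M)&=\Hom_{\OO_X}(\Phi E,\Phi M)\\
&=\Hom_{\Phi\A}(\Phi(\A\ot E),\Phi M),
\end{align*}
and the theorem follows because induced modules generate both categories.
Thus no inverse functor is constructed and no derived category of bimodules
over $D$-algebras appears. The only convolution is that of $\OO$-modules,
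which is needed to state the theorem. The hypothesis that $Q$ is a sheaf is
not used.

The construction of $\Phi\A$, the isomorphism $\theta$ below and the
statement of Lemma \ref{tensor} come from \cite{PR}; we prove all that we
need of them. Lifting a functor to modules by means of a map such as
$\theta$ is standard in the theory of monads \cite{Str}. Testing an
equivalence on generators goes back to Beilinson \cite{B} and, with infinite
sums, to Keller \cite[\S4.2]{Ke}. The form used here (Proposition
\ref{criterion}) is an elementary counterpart of
\cite[Corollary 4.7.3.16]{Lu}. For deformation quantization modules, Petit
\cite{Pe} also deduces a noncommutative equivalence from a commutative one,
using adjoint kernels.

\begin{notation}
Let $X$ and $Y$ be flat, separated and quasi-compact over a scheme $S$.
Products are taken over $S$. We write $\D(W)$ for the derived category of
complexes of $\OO_W$-modules with quasicoherent cohomology, and $\M(\OO_W)$
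for the category of quasicoherent sheaves. Some finiteness is needed even to
define $\Phi$ on bounded above complexes of quasicoherent sheaves, and
\cite{PR} leaves it implicit. We make it explicit by assuming, besides
quasi-compactness over $S$, the following.
\begin{itemize}
\item[(F)] For $W=X$ and $W=Y$, the scheme $W$ is quasi-compact and the
functor $\D\M(\OO_W)\to\D(W)$ is an equivalence.
\end{itemize}
This holds if $X$ and $Y$ are noetherian, or quasi-compact with affine
diagonal \cite[Tags 09T4, 08DB]{St}. We quote two standard facts.
\begin{itemize}
\item[(a)] Let $f$ be a quasi-compact separated morphism. Then $Rf_*$
preserves quasicoherence of cohomology, and on complexes with quasicoherent
cohomology it satisfies flat base change and the projection formula
$N\Lot Rf_*G\simeq Rf_*(Lf^*N\Lot G)$. If the target of $f$ is
quasi-compact, then $Rf_*\D^{\le0}\subset\D^{\le n}$ for some $n$
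\cite[3.9.2, 3.9.4, 3.9.5]{Li}.
\item[(b)] Every complex of modules over a sheaf of rings has a K-flat and a
K-injective resolution. These compute derived tensor products and derived
direct images (\cite{Sp}, \cite[Chapters 14 and 18]{KS}).
\end{itemize}
\end{notation}

\section{$D$-algebras and induced modules}

\subsection{}
For $G\in\D(W_1\times W_2)$ and $H\in\D(W_2\times W_3)$, where each $W_i$ is
one of $S$, $X$, $Y$, the {\it convolution} is
$$G\circ H=Rp_{13*}(p_{12}^*G\Lot p_{23}^*H).$$
It is associative in the usual way (\cite{M}, \cite[\S2]{P}): by (a), every
bracketing of an iterated convolution is identified with the direct image of
$p_{12}^*G_1\Lot p_{23}^*G_2\Lot\cdots$. The units are the sheaves
$\delta_W=\Delta_*\OO_W$, where $\Delta$ is the diagonal.

Following \cite{BB}, we regard a quasicoherent sheaf on $Y\times Y$ with
support in the diagonal as an $\OO_Y$-bimodule on $Y$, and call it a {\it
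differential bimodule}. We say that it is {\it $\OO$-flat} if it is flat
both as a left and as a right $\OO_Y$-module. We write $\ot_Y$ for the
ordinary tensor product over $\OO_Y$. On a product with projection $q$ to
$Y$, the symbol $G\ot_YK$ means $G\ot_{q^{-1}\OO_Y}q^{-1}K$. Everything in
this section applies equally to $X$.

\begin{Lem}\label{tensor}
Let $K$ be an $\OO$-flat differential bimodule on $Y$ and $G$ a
quasicoherent sheaf on $W\times Y$. Then $G\circ K\simeq G\ot_YK$, where
$\OO_W$ acts on $G$ and $\OO_Y$ acts on $K$ from the right. Likewise
$K\circ G\simeq K\ot_YG$ for $G$ on $Y\times W$. These isomorphisms respect
the unit and associativity constraints.
\end{Lem}

\begin{proof}
The complex $C=p_{12}^*G\Lot p_{23}^*K$ is supported on the closed subset
$W\times\Delta(Y)$, on which $p_{13}$ and $p_{12}$ restrict to the same
homeomorphism. So $Rp_{13*}C=Rp_{12*}C$ as complexes of abelian sheaves. By
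(a), the latter is $G\Lot q^*K=G\ot_YK$, with $K$ viewed as a left
$\OO_Y$-module. The resulting isomorphism sends $g\ot k$ to
$p_{12}^*g\ot p_{23}^*k$. This formula gives the stated module structures
and the compatibility with units. It also gives the compatibility with
associativity, since both bracketings of $x\ot y\ot z$ go to
$p_{12}^*x\ot p_{23}^*y\ot p_{34}^*z$. The case of $K\circ G$ is symmetric.
\end{proof}

In particular, $K\ot_Y-$ preserves quasicoherence (take $W=S$), and
$\OO$-flat differential bimodules are closed under $\circ$.

\subsection{}\label{pairs}
A {\it $D$-algebra} on $Y$ is a sheaf $\A$ of flat associative
$\OO_S$-algebras with a homomorphism $\OO_Y\to\A$ that makes it a
differential bimodule. By Lemma \ref{tensor}, an $\OO$-flat $D$-algebra is
the same thing as an $\OO$-flat differential bimodule with an associative
product $m:\A\circ\A\to\A$ and a unit $e:\delta_Y\to\A$. Let $\M(\A)$ be the
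category of $\OO_Y$-quasicoherent left $\A$-modules. Let $\D(\A)$ be the
derived category of complexes of arbitrary left $\A$-modules with
quasicoherent cohomology.

Assume that $\A$ is $\OO$-flat, and let $(\T,\T_0)$ be either of the pairs
$$(\D(\A),\D(Y)),\qquad(\D\M(\A),\D\M(\OO_Y)).$$
These categories have direct sums, computed termwise. The forgetful functor
$U:\T\to\T_0$ preserves sums and detects isomorphisms. Since induction is
exact on modules, $U$ has the left adjoint $IE=\A\ot_YE$. The unit
$\iota_E:E\to UIE$ is $v\mapsto1\ot v$.

\begin{Lem}\label{generate}
A strictly full triangulated subcategory of $\T$ that is closed under direct
sums and contains all the objects $IE$ is equal to $\T$.
\end{Lem}

\begin{proof}
For $M\in\T$ consider the bar resolution
$$\cdots\to\A\ot_Y\A\ot_YM\to\A\ot_YM\to M\to0,$$
which is contracted by $v\mapsto 1\ot v$. It shows that $M$ is
quasi-isomorphic to the direct sum total complex $B$ of the terms
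$\A^{\ot n}\ot_YM$, $n\ge1$. Let $B_n\subset B$ be the subcomplex formed by
the first $n$ of these terms. Each $B_n/B_{n-1}$ has the form $IE$, so all
$B_n$ lie in the subcategory. So does $B$, by the exact sequence
\begin{equation}\label{telescope}
0\to\bigoplus_nB_n\xrightarrow{1-j}\bigoplus_nB_n\to B\to0,
\end{equation}
where $j$ is given by the inclusions $B_n\subset B_{n+1}$.
\end{proof}

Now let $(\T',\T'_0)$ be a second pair of this kind, on $X$ or on $Y$, with
functors $U'$ and $I'$. A {\it lift} of a functor $F_0:\T_0\to\T'_0$ is an
exact functor $F:\T\to\T'$ with an isomorphism $U'F\simeq F_0U$. Given a
lift, we denote by
$$\beta_E:I'F_0E\to FIE$$
the morphism adjoint to $F_0(\iota_E):F_0E\to F_0UIE\simeq U'FIE$.

\begin{Prop}\label{criterion}
If $F_0$ is an equivalence and all $\beta_E$ are isomorphisms, then $F$ is
an equivalence.
\end{Prop}

\begin{proof}
The functors $U'F\simeq F_0U$ and $U'$ preserve direct sums, and $U'$
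detects isomorphisms, so $F$ preserves direct sums. The composition
$$\Hom(IE,M)\xrightarrow{F}\Hom(FIE,FM)\xrightarrow{\beta_E^*}
\Hom(I'F_0E,FM)=\Hom(F_0E,F_0UM)$$
sends $f$ to $F_0(Uf\cdot\iota_E)$, so it is bijective. Hence its first
arrow is bijective. The objects $L$ such that $\Hom(L,M)\to\Hom(FL,FM)$ is
bijective for all $M$ form a triangulated subcategory closed under sums. By
Lemma \ref{generate}, $F$ is fully faithful. Its essential image is
therefore triangulated and closed under sums. It contains every $I'F_0E$,
hence every induced object, so it is all of $\T'$ by the same lemma.
\end{proof}

A first application is a form of Bernstein's theorem
(cf.\ \cite[VI.2.10]{Bo}).

\begin{Cor}\label{bernstein}
For an $\OO$-flat $D$-algebra $\A$, the functor $\D\M(\A)\to\D(\A)$ is an
equivalence.
\end{Cor}

\begin{proof}
It lifts the equivalence in (F), and $\beta_E$ is the identity.
\end{proof}

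\section{The equivalence for special $D$-algebras}

\subsection{}\label{kernels}
Let $P\in\D^b(X\times Y)$ and $Q\in\D^b(Y\times X)$ satisfy
$P\circ Q\simeq\delta_X$ and $Q\circ P\simeq\delta_Y$. Denote by $p$ and $q$
the projections of $X\times Y$ to $X$ and $Y$. The functor
$$\Phi:\D(Y)\to\D(X),\qquad\Phi E=P\circ E=Rp_*(P\Lot q^*E),$$
is an equivalence with inverse $\Psi=Q\circ-$.

Both functors preserve $\D^-$, $\D^+$ and $\D^b$. Indeed, by (a) there is a
$c$ such that both send $\D^{\le0}$ into $\D^{\le c}$. If
$E\in\D^{\ge0}(Y)$ and $N\in\D^{<-c}(X)$, then
$\Hom(N,\Phi E)=\Hom(\Psi N,E)=0$. Hence $\Phi E\in\D^{\ge-c}(X)$, and the
same argument applies to $\Psi$.

\subsection{}
A quasicoherent sheaf $K$ on $Y\times Y$ is {\it special} if it is the union
of subsheaves $0=K_{-1}\subset K_0\subset K_1\subset\cdots$ with
$K_i/K_{i-1}\simeq\delta_Y\ot_{\OO_S}V_i$, where the $V_i$ are flat
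quasicoherent sheaves on $S$. Such a sheaf is an $\OO$-flat differential
bimodule. A $D$-algebra is {\it special} if its underlying bimodule is.

\begin{Lem}\label{special}
If $K$ is special, then $K'=P\circ K\circ Q$ is a special sheaf on
$X\times X$.
\end{Lem}

\begin{proof}
The functor $K\mapsto K'$ is an exact equivalence
$\D(Y\times Y)\to\D(X\times X)$, so it preserves direct sums. By the
projection formula it takes $\delta_Y\ot_{\OO_S}V_i$ to
$(P\circ Q)\ot_{\OO_S}V_i\simeq\delta_X\ot_{\OO_S}V_i$. By induction the
$K'_i$ are sheaves, and there are exact sequences
$$0\to K'_{i-1}\to K'_i\to\delta_X\ot_{\OO_S}V_i\to0.$$
Applying the functor to the sequence \eqref{telescope} for $K=\bigcup K_i$,
we get $K'=\bigcup K'_i$.
\end{proof}

In the rest of this subsection we omit the sign $\circ$ and write a dot for
composition of morphisms. Fix an isomorphism $\eps:QP\to\delta_Y$. Since
convolution with $P$ is an equivalence, there is a unique isomorphism
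$\eta:\delta_X\to PQ$ with $P\eps\cdot\eta P=\id_P$. For a special
$D$-algebra $(\A,m,e)$ on $Y$, put $\A'=P\A Q$ and
$$m'=PmQ\cdot P\A\eps\A Q,\qquad e'=PeQ\cdot\eta,\qquad
\theta=P\A\eps:\A'P\xrightarrow{\sim}P\A.$$
Then
\begin{equation}\label{theta}
\theta\cdot m'P=Pm\cdot\theta\A\cdot\A'\theta,\qquad\quad
\theta\cdot e'P=Pe.
\end{equation}
Indeed, each side of the first identity applies $\eps$ to both copies of
$QP$ in $P\A QP\A QP$ and then applies $m$. The left side of the second is
$Pe\cdot P\eps\cdot\eta P=Pe$.

Iterating $\theta$ gives isomorphisms $(\A')^nP\simeq P\A^n$. By
\eqref{theta}, they turn the associativity and unit diagrams for $\A'$,
convolved with $P$, into those for $\A$. As convolution with $P$ is
faithful, the diagrams for $\A'$ commute. So by Lemma \ref{special},
$(\A',m',e')$ is a special $D$-algebra on $X$. This is the algebra $\Phi\A$
of \cite{PR}.

\begin{Thm}\label{main}
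Suppose that $P$ is a quasicoherent sheaf up to a shift, and let $\A$ be a
special $D$-algebra on $Y$. Let $*$ be $-$, $+$, $b$ or empty. Then $\Phi$
lifts canonically to an exact equivalence $\wt\Phi$, so that the square
\[
\begin{CD}
\D^*\M(\A) @>{\wt\Phi}>> \D^*\M(\Phi\A)\\
@VVV @VVV\\
\D^*(Y) @>{\Phi}>> \D^*(X)
\end{CD}
\]
formed with the forgetful functors commutes up to a canonical isomorphism.
\end{Thm}

\begin{proof}
Replacing $(P,Q)$ by $(P[n],Q[-n])$ shifts $\Phi$ and does not change
$\A'=\Phi\A$, so we may assume that $P$ is a sheaf. By Lemma \ref{tensor},
$\theta$ is then an isomorphism of sheaves of $(\OO_X,\OO_Y)$-bimodules on
$X\times Y$,
$$\theta:\A'\ot_XP\xrightarrow{\sim}P\ot_Y\A,$$
and \eqref{theta} holds with ordinary tensor products in place of
convolutions.

We first construct the lift. Let $M$ be any $\A$-module. For local sections
$b$ of $\A'$, $s$ of $P$ and $v$ of $M$, set
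\begin{equation}\label{action}
b(s\ot v)=\sum_i s_i\ot a_iv,\qquad\text{where}\quad
\theta(b\ot s)=\sum_i s_i\ot a_i.
\end{equation}
By the first identity of \eqref{theta}, this is an associative action of
$p^{-1}\A'$ on $P\ot_YM$. By the second, it extends the action of
$p^{-1}\OO_X$. Represent an object of $\D(\A)$ by a complex $M$ that is
K-flat over $\A$, and put
$$\wt\Phi M=Rp_*(P\ot_YM),$$
where $Rp_*$ is applied to a complex of $p^{-1}\A'$-modules.

The complex $M$ is also K-flat over $\OO_Y$, because
$-\ot_YM=(-\ot_Y\A)\ot_{\A}M$ and $\A$ is $\OO$-flat. So $P\ot_YM$
represents $P\Lot q^*M$. In particular, $P\ot_Y-$ preserves
quasi-isomorphisms between such complexes, and $\wt\Phi$ is a well-defined
exact functor. Next, restriction along a flat homomorphism of rings has an
exact left adjoint, so it preserves K-injective complexes. Hence $Rp_*$
commutes with restriction of scalars from $p^{-1}\A'$ or from
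$\OO_{X\times Y}$ to $p^{-1}\OO_X$, and further to $\OO_S$. Thus the complex
of $\OO_X$-modules underlying $\wt\Phi M$ is $\Phi M$. In other words,
$\wt\Phi:\D(\A)\to\D(\A')$ is a lift of $\Phi$.

We now compute $\beta_E$. Represent $E\in\D(Y)$ by a K-flat complex, so that
$\A\ot_YE$ is K-flat over $\A$, and put $G=P\ot_YE\in\D(X\times Y)$. The
isomorphism of complexes
$$\theta\ot\id_E:\A'\ot_XG\xrightarrow{\sim}P\ot_Y(\A\ot_YE)$$
sends $b\ot s\ot v$ to $b(s\ot1\ot v)$, by \eqref{action}. So it is
$\A'$-linear, and it identifies $\id_P\ot\iota_E$ with the map
$g\mapsto1\ot g$. Therefore $\beta_E$ is the natural morphism
$$\A'\ot_XRp_*G\to Rp_*(\A'\ot_XG).$$
Explicitly, if $G\to J$ is a K-injective resolution over $\OO_{X\times Y}$,
it is the composition
$$\A'\ot_Xp_*J\to p_*(\A'\ot_XJ)\to Rp_*(\A'\ot_XJ).$$
As a morphism of complexes of $\OO_S$-modules, this is the map in the
projection formula for the flat quasicoherent sheaf $\A'$, taken with its
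right $\OO_X$-module structure. By (a) it is an isomorphism.

By Proposition \ref{criterion}, $\wt\Phi:\D(\A)\to\D(\A')$ is an
equivalence. By Corollary \ref{bernstein}, these categories are $\D\M(\A)$
and $\D\M(\A')$. Finally, boundedness depends only on the underlying complex
of $\OO$-modules. So by \ref{kernels}, $M$ lies in $\D^*$ if and only if
$\wt\Phi M$ does.
\end{proof}

\begin{Rems}
1. The functor $\wt\Phi$ is the one defined in \cite{PR}. The kernel used
there is $\mathcal B=P\ot_Y\A$, with the left action \eqref{action} for
$M=\A$, and $\mathcal B\ot_{\A}M=P\ot_YM$.

\noindent
2. Condition (F) serves only to pass to bounded complexes and to complexes
of quasicoherent modules. The equivalence $\D(\A)\simeq\D(\Phi\A)$ holds
without it. For example, it holds for the Poincar\'e bundle of an abelian
scheme over an arbitrary base.

\noindent
3. The special filtration was used only to know that $\A$ and
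$P\circ\A\circ Q$ are $\OO$-flat differential bimodules. The theorem holds,
with the same proof, for every $D$-algebra with these two properties.
\end{Rems}

\end{document}
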